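\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\rar}{\rightarrow}
\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand{\Ztwo}{\mathbb Z / 2 \mathbb Z}

\DeclareMathOperator\mat{M}
\DeclareMathOperator\elin{E}
\DeclareMathOperator\stlin{St}
\DeclareMathOperator\klin{K}
\DeclareMathOperator\stmap{st}
\DeclareMathOperator\glin{GL}
\DeclareMathOperator\diag{D}
\DeclareMathOperator\sr{sr}
\DeclareMathOperator\lsr{lsr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\End{End}

\title{Optimal stable rank bounds for centrality of \(K_2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
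We find the exact bound on the local stable rank of an algebra \(A\) that forces \(\stlin(n, A)\), \(n \geq 4\), to be a crossed module over \(\glin(n, A)\). If the identity of \(A\) is a sum of \(k\) orthogonal full idempotents, then the bound is \(n - 2\) for \(k = 1\), \(n - 1\) for \(k = 2\), and \(n\) for \(k \geq 3\). Sufficiency comes from a single local criterion for isotropic general linear groups, which also covers quasi-finite algebras. To prove optimality we construct simple domains of stable rank \(n - 1\) with non-central \(\klin_2(n, A)\).
\end{abstract}

\section{Introduction}

For a commutative ring \(A\) and \(n \geq 4\) the homomorphism \(\stmap \colon \stlin(n, A) \rar \glin(n, A)\) is a crossed module, so its kernel \(\klin_2(n, A)\) is central and its image \(\elin(n, A)\) is normal. This is a theorem of W. van der Kallen \cite{Kallen}, generalized by M.\,S. Tulenbaev \cite{Tulenbaev} to rings finite over their centers. For other rings the classical results involve the stable rank. If \(n \geq 3\), then \(\elin(n, A)\) is normal for \(\sr(A) \leq n - 1\) by \cite{VasersteinStab}, and \(\klin_2(n, A)\) is central for \(\sr(A) \leq n - 2\) by \cite{Dennis}.

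In \cite{Voronetsky} E. Voronetsky showed that the last condition is needed only locally. He works with an algebra \(R\) over a commutative ring and a complete family of \(n \geq 4\) orthogonal full idempotents, and obtains a crossed module in two cases: if \(R = \mat(n, A)\) and the local stable rank \(\lsr(A)\) is at most \(n - 2\), or if \(R\) is quasi-finite. His pro-group method was later applied to odd unitary groups \cite{Unitary}, Chevalley groups \cite{Chevalley}, and locally isotropic reductive groups \cite{Isotropic}.

On the negative side, V.\,N. Gerasimov \cite{Gerasimov} found rings with non-normal \(\elin(n, A)\), and M. Wendt \cite{Wendt} found commutative rings with non-central \(\klin_2(3, A)\). The latter examples have local stable rank \(1\), so the restriction \(n \geq 4\) is necessary. These works do not decide whether the bound \(n - 2\) can be raised for \(n \geq 4\).

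In this paper we weaken the hypothesis of \cite{Voronetsky} and prove that the resulting condition is optimal. We use \emph{stable} idempotents, defined in section 2 by a Morita invariant form of Bass' stable range condition. For example, a sum of \(d - 1\) diagonal matrix units is stable in \(\mat(n, A)\) if and only if \(\sr(A) \leq d\), and all idempotents are stable in a ring of stable rank \(1\). Our first result is

\begin{theorem*}
Let \(R\) be an algebra over a commutative ring \(K\) and \(e_1, \ldots, e_n\), \(n \geq 4\), be a complete family of orthogonal full idempotents of \(R\). Assume that for each maximal ideal \(\mathfrak m\) of \(K\) there are three distinct indices \(i, j, l\) such that \(1 - e_i - e_j - e_l\) is stable in \(R_{\mathfrak m}\). Then \(\stmap \colon \stlin(R) \rar \glin(R)\) has a unique structure of a crossed module.
\end{theorem*}

This contains both cases of the main theorem of \cite{Voronetsky}. It also applies to \(R = \End_A(A^{d - 1} \oplus P_1 \oplus P_2 \oplus P_3)\), where \(d \geq 2\), \(\lsr(A) \leq d\), and \(P_i\) are arbitrary finitely generated projective generators. The second result shows that three indices cannot be replaced by two.

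\begin{theorem*}
For every field \(K\) and every \(d \geq 3\) there is a simple \(K\)-algebra \(A\) without zero divisors such that \(\sr(A) = d\), the group \(\klin_2(n, A)\) is not central in \(\stlin(n, A)\) for \(4 \leq n \leq d + 1\), and \(\elin(n, A)\) is not normal in \(\glin(n, A)\) for \(3 \leq n \leq d\).
\end{theorem*}

Thus one ring attains both classical bounds.\footnote{The abstract of \cite{Stepanov} states a reduction of normality and centrality modulo an ideal \(I\) under the condition \(\sr(I) \leq n - 1\). With our normalization, in which fields have stable rank \(1\), the case \(I = A\) of this theorem shows that for centrality such a reduction cannot hold beyond \(\sr(I) \leq n - 2\).} The two theorems together give the exact thresholds stated in the abstract. In particular, the bound \(n - 2\) of \cite{Voronetsky} improves to \(n - 1\) or \(n\) as soon as \(A\) has two or three orthogonal full idempotents with sum \(1\), not necessarily isomorphic to each other.

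The proof of the first theorem rests on the pro-groups of \cite{Voronetsky}. We replace the stability theorems used there by isotropic versions. For the second theorem we adjoin generic solutions of equations with \(d\) terms, in the spirit of P.\,M. Cohn's constructions \cite{CohnIBN}, until the stable rank drops to \(d\). As in \cite{Wendt}, non-centrality is detected by loops in a complex. The key point is that our complex has cocycles that survive every such adjunction.

Section 2 introduces stable modules, and section 3 contains the stability lemmas. In section 4 we deduce that the local general linear group acts on the Steinberg pro-group. The obstructions to normality and centrality are defined in section 5, and in section 6 we show that they persist when relations are adjoined. The theorems are proved in section 7.

\section{Stable modules}

All rings are associative and unital, modules are right modules, and projective modules are finitely generated. We write \(\up xy = xyx^{-1}\) and \([x, y] = xyx^{-1}y^{-1}\). A crossed module is a homomorphism \(\partial \colon H \rar G\) with an action of \(G\) on \(H\) such that \(\partial(\up gh) = \up g{\partial(h)}\) and \(\up{\partial(h)}{h'} = \up h{h'}\).

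An idempotent \(e \in R\) is full if \(ReR = R\). Given a complete family of orthogonal full idempotents \(e_1, \ldots, e_n\), the group \(\stlin(R)\) has generators \(x_{ij}(a)\) for \(i \neq j\), \(a \in e_i R e_j\), and relations
\begin{enumerate}[label = (St\arabic*)]
\item \(x_{ij}(a)\, x_{ij}(b) = x_{ij}(a + b)\);
\item \([x_{ij}(a), x_{kl}(b)] = 1\) if \(j \neq k\), \(i \neq l\);
\item \([x_{ij}(a), x_{jk}(b)] = x_{ik}(ab)\) if \(i \neq k\).
\end{enumerate}
The homomorphism \(\stmap \colon \stlin(R) \rar \glin(R) = R^*\) sends \(x_{ij}(a)\) to \(t_{ij}(a) = 1 + a\). Its image is \(\elin(R)\) and its kernel is \(\klin_2(R)\). The group of invertible elements commuting with all \(e_i\) is denoted by \(\diag(R)\). The diagonal matrix units of \(\mat(n, A)\) give the usual groups. We identify \(e' R e\) with the set of homomorphisms \(eR \rar e'R\).

Call a homomorphism \emph{split} if it has a left inverse. For projective modules \(F\) and \(X\) consider the following condition.
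\begin{itemize}[leftmargin = 5em]
\item[\(\mathrm S(F, X)\):] if \(Y\) is projective and \((u, w) \colon X \rar (F \oplus X) \oplus Y\) is split, then \(u + cw\) is split for some \(c \colon Y \rar F \oplus X\).
\end{itemize}
It suffices to check this for \(Y = X\), since if \(pu + qw = 1\), then we may replace \(w\) by \(qw\). So for a ring \(A\) the condition \(\mathrm S(A^{d - 1}, A)\) is precisely the definition of \(\sr(A) \leq d\). If \(A\) is an algebra over a commutative ring, then \(\lsr(A)\) is the supremum of \(\sr(A_{\mathfrak m})\) over the maximal ideals of that ring.

We say that \(F\) is \emph{stable} if \(\mathrm S(F, X)\) holds for all projective \(X\). An idempotent \(f \in R\) is stable if \(fR\) is. Conditions of this kind appear in \cite{Warfield, AraGoodearl}. The next lemma is essentially Vaserstein's computation of the stable rank of matrix rings \cite{VasersteinRank}.

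\begin{lemma}\label{Stable}
If \(\mathrm S(F, X)\) holds for one projective generator \(X\), then \(F\) is stable. If \(F\) is stable, then so is \(F \oplus F'\) for any projective \(F'\).
\end{lemma}
\begin{proof}
Let us deduce \(\mathrm S(F, X^{k + 1})\) from \(\mathrm S(F, X)\) and \(\mathrm S(F, X^k)\), where \(k \geq 1\). Take a split map
\[(u, w) \colon X^k \oplus X \rar (F \oplus X^k \oplus X) \oplus Y.\]
We are free to add left multiples of \(w\) to \(u\) and to apply automorphisms of \(X^k \oplus X\) and \(F \oplus X^k \oplus X\). Let \((\varphi, \xi, \zeta)\) be the restriction of \(u\) to the last summand \(X\). By \(\mathrm S(F, X)\) we can make \((\varphi, \zeta)\) split. Elementary transformations then make the first component of \(\xi\) equal to \(1\), after that \(\zeta = 1\), and finally \(\varphi = 0\), \(\xi = 0\). Changing coordinates in the source, we get \(u = u_1 \oplus 1_X\). The restriction \((u_1, w_1)\) of \((u, w)\) to \(X^k\) is split, hence so is \(u_1 + cw_1\) for some \(c \colon Y \rar F \oplus X^k\). Then \(u + cw\) is triangular with diagonal entries \(u_1 + cw_1\) and \(1\), so it is split.

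Next, \(\mathrm S(F, X \oplus Z)\) implies \(\mathrm S(F, X)\). Indeed, applying it to \(u \oplus 1_Z\) and the extension of \(w\) by zero, we get a split map \(\bigl(\begin{smallmatrix} u + cw & 0 \\ c'w & 1 \end{smallmatrix}\bigr)\), and then \(u + cw\) is split. Every projective module is a summand of some \(X^k\), so the first claim follows.

For the second claim let \((u', u, w) \colon X \rar F' \oplus (F \oplus X) \oplus Y\) be split. Some \(u + c'u' + cw\) is split by \(\mathrm S(F, X)\), so \((u', u + cw)\) is split.
\end{proof}

Stability is clearly preserved by Morita equivalence. This justifies the examples of stable idempotents given in the introduction.

\section{Isotropic stability}

In this section \(e_1, \ldots, e_n\), \(n \geq 4\), is a complete family of orthogonal full idempotents in a ring \(R\), and \(f = e_4 + \ldots + e_n\) is stable. Put \(e_M = e_2 + f\). We regard \(R\) as a ring of block matrices with the blocks \(1, M, 3\) in this order and denote the group of invertible block diagonal elements by \(\diag'(R)\). For distinct blocks \(I, J\) and \(a \in e_I R e_J\) let \(x_{IJ}(a)\) be the product of the commuting elements \(x_{ij}(e_i a e_j)\), \(i \in I\), \(j \in J\). These products satisfy the Steinberg relations.

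\begin{lemma}\label{Surjectivity}
\(\glin(R) = \elin(R) \diag'(R)\).
\end{lemma}
\begin{proof}
First note that, for any composable homomorphisms, \((\alpha, 1 - ab)\) is split if and only if \((\alpha a, 1 - ba)\) is. Indeed, \(p\alpha + q(1 - ab) = 1\) implies
\[bp\, \alpha a + (1 + bqa)(1 - ba) = 1.\]
Conversely, if \((\alpha a, 1 - ba)\) is split, then the same computation shows that \((\alpha ab, 1 - ab)\) is split, and \(\alpha ab = \alpha - \alpha(1 - ab)\).

Let \(g \in \glin(R)\), \(e = e_1 + e_3\), and \(X = e_2 R\). The split map \(ge\) has the components \(\varphi = fge\), \(\xi = e_2 ge\), \(\beta = ege\). Since \(e_2\) is full,
\[\beta = e - \sum_{p = 1}^k a_p b_p = e - ab\]
for some \(a \colon X^k \rar eR\) and \(b \colon eR \rar X^k\). Suppose that \(k > 0\). We decrease \(k\) by multiplying \(g\) on the left by elements of \(\elin(R)\).

The map \((\varphi a, 1 - ba, \xi a)\) is split. By \(\mathrm S(fR, X^k)\) there are \(c, c'\) such that \(\bigl((\varphi + c\xi) a, 1 - (b - c'\xi) a\bigr)\) is split, and hence \((\varphi + c\xi, \beta + ac'\xi)\) is split. Passing to these components replaces \(b\) by \(b - c'\xi\) and does not change \(k\). So we may assume that \((\varphi, \beta)\) is split. Adding left multiples of \(\varphi\) and \(\beta\) to \(\xi\), we make \(\xi = b_k\). Now adding \(a_k \xi\) to \(\beta\) removes the last term of the sum.

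When \(k = 0\), we have \(\beta = e\) and can clear \(\varphi\) and \(\xi\). Then \(ge = e\), so \(g = (1 + r)(e + e_M g e_M)\) for some \(r \in e R e_M\).
\end{proof}

For \(l \in \{1, 3\}\) let \(L_l \leq \stlin(R)\) be generated by all \(x_{ij}(a)\) with \(i, j \neq l\). It normalizes the subgroups \(\langle x_{lj}(*) \mid j \neq l \rangle\) and \(\langle x_{il}(*) \mid i \neq l \rangle\) and acts on them through its image in \(\glin(R)\). The proof of the following lemma adapts the Dennis -- Vaserstein decomposition, see \cite{SuslinTulenbaev} for the matrix case.

\begin{lemma}\label{Kernel}
If \(g \in \stlin(R)\) and \(\stmap(g) \in \diag'(R)\), then \(g = \ell \ell'\) for some \(\ell \in L_3\) and \(\ell' \in L_1\) with \(\stmap(\ell), \stmap(\ell') \in \diag'(R)\).
\end{lemma}
\begin{proof}
Consider the subgroups
\[P = L_3\, x_{13}(*)\, x_{M3}(*), \quad V = x_{31}(*)\, x_{3M}(*), \quad Q = x_{1M}(*)\, x_{13}(*)\, L_1.\]
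We claim that \(\stlin(R)\) coincides with \(PVQ = P\, x_{31}(*)\, Q\). Since \(e_2\) is full, \(\stlin(R)\) is generated by \(Q\) and \(x_{21}(*)\). So it suffices to show that \(p\, x_{31}(a)\, q\, x_{21}(r) \in PVQ\) for \(p \in P\) and \(q \in Q\).

The element \((1 - e_1) \stmap(q) e_2\) is a split map with components \(v_M \in e_M R e_2\) and \(v_3 \in e_3 R e_2\). By \(\mathrm S(fR, e_2 R)\) there is \(c\) such that \(v_M + cv_3\) is split. Choose \(c'\) with \(v_3 + c'(v_M + cv_3) = 0\) and put \(q' = x_{3M}(c')\, x_{M3}(c)\, q\). Then \(e_3 \stmap(q') e_2 = 0\) and
\[p\, x_{31}(a)\, q = p\, x_{M3}(-c)\, x_{M1}(ca)\, x_{31}(a)\, x_{3M}(-c')\, q' \in PV q'.\]
Write \(q' = x_{1M}(y)\, x_{13}(y')\, h\) with \(h \in L_1\). We have \(v = \stmap(h) e_2 \in e_M R e_2\), hence
\[q' x_{21}(r) = x_{1M}(y)\, x_{13}(y')\, x_{M1}(vr)\, h \in x_{1M}(y)\, x_{M1}(vr)\, Q \subseteq L_3 Q.\]
As \(L_3\) normalizes \(V\) and lies in \(P\), the claim is proved.

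Now let \(g = p\, x_{31}(a)\, q\) have a block diagonal image. Then \(a = e_3 \stmap(g) e_1 = 0\). So \(g = \ell u \ell'\), where \(\ell \in L_3\), \(\ell' \in L_1\), and \(u\) lies in the group \(U = x_{1M}(*)\, x_{M3}(*)\, x_{13}(*)\). The equalities \(\stmap(\ell) e_1 = \stmap(g) e_1\) and \(e_3 \stmap(\ell') = e_3 \stmap(g)\) show that
\[\stmap(\ell) \in \diag'(R)\, t_{1M}(*), \quad \stmap(\ell') \in t_{M3}(*) \diag'(R).\]
Moving the two root factors into \(u\), we make \(\stmap(\ell)\) and \(\stmap(\ell')\) block diagonal. Then \(\stmap(u)\) is both block diagonal and unitriangular. Since \(\stmap\) is injective on \(U\), we get \(u = 1\).
\end{proof}

\section{Local action}

Let \(R\) be an algebra over a commutative ring \(K\) with a complete family of orthogonal full idempotents \(e_1, \ldots, e_n\), and let \(S \subseteq K\) be a multiplicative subset. For \(s \in S\) the homotope \(\stlin(R)^{(s)}\) is defined like \(\stlin(R)\), but with \(sab\) instead of \(ab\) in (St3). The maps \(x_{ij}^{(ss')}(a) \mapsto x_{ij}^{(s)}(s'a)\) turn these groups into a pro-group \(\stlin(R)^{(\infty)}\). It maps by \(\stmap\) to the pro-group \(\glin(R)^{(\infty)}\) of quasi-invertible elements of the homotopes of \(R\), on which \(\glin(S^{-1} R)\) acts by conjugation. We need three results of \cite{Voronetsky}.

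\begin{enumerate}[label = (V\arabic*)]
\item (Lemma 5 and proposition 1.) Merge the idempotents into at least two blocks. The natural morphism from the Steinberg pro-group of the new family to \(\stlin(R)^{(\infty)}\) is an epimorphism. It is an isomorphism if there are at least three blocks. For \(S = \{1\}\) this is a statement about ordinary Steinberg groups.

\item (Proposition 2 and its proof.) For any \(n\) the group \(\diag(S^{-1} R)\) acts on \(\stlin(R)^{(\infty)}\) by conjugating the arguments of the generators. For \(n \geq 4\) this extends to an action of \(\stlin(S^{-1} R) \rtimes \diag(S^{-1} R)\), where \(x_{ij}(v)\) acts on \(x_{kl}\), \((k, l) \neq (j, i)\), as prescribed by the Steinberg relations. The morphism \(\stmap\) is equivariant.

\item (Proof of theorem 2.) Let \(n \geq 4\). Suppose that for every maximal ideal \(\mathfrak m\) of \(K\) and \(S = K \setminus \mathfrak m\) the action from (V2) is induced by an action of \(\glin(R_{\mathfrak m})\) for which \(\stmap\) is equivariant. Then \(\stmap \colon \stlin(R) \rar \glin(R)\) has a unique structure of a crossed module.
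\end{enumerate}

Concerning (V3), the stable rank and finiteness assumptions enter the cited proof only through \cite[proposition 3]{Voronetsky}, that is, only to supply these actions.

\begin{prop}\label{LocalAction}
If \(n \geq 4\) and \(e_4 + \ldots + e_n\) is stable in \(S^{-1} R\), then the action from (V2) is induced by an action of \(\glin(S^{-1} R)\) on \(\stlin(R)^{(\infty)}\) for which \(\stmap\) is equivariant.
\end{prop}
\begin{proof}
We use the blocks \(1, M, 3\) of section 3. By (V1) and (V2) the group \(\diag' = \diag'(S^{-1} R)\) acts on \(\stlin(S^{-1} R)\) and on \(\stlin(R)^{(\infty)}\), extending the actions of \(\diag(S^{-1} R)\), and \(\stmap\) is equivariant.

Fix a block \(I\). Consider a word whose letters are elements of \(\diag'\) and root elements \(x_{ij}(v)\) with \(i, j \notin I\). The automorphism of \(\stlin(R)^{(\infty)}\) given by this word depends only on its value in \(\glin(S^{-1} R)\). Indeed, the image of each letter is diagonal with respect to the family \(e_I, 1 - e_I\), so it acts on the Steinberg pro-group of this family. The epimorphism from (V1) intertwines this action with the action of the letter, as one sees on the generators.

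In particular, the relations \(\up d{x_{JJ'}(v)} = x_{JJ'}(dvd^{-1})\) for \(d \in \diag'\) and distinct blocks \(J, J'\) hold for the automorphisms: take the remaining block as \(I\). Hence the group \(\stlin(S^{-1} R) \rtimes \diag'\) acts on \(\stlin(R)^{(\infty)}\). It maps onto \(\glin(S^{-1} R)\) by lemma \ref{Surjectivity}. Let \((g, d)\) be in the kernel, and write \(g = \ell \ell'\) as in lemma \ref{Kernel}. By the previous paragraph \(\ell\) and \(\ell'\) act in the same way as \(\stmap(\ell) \in \diag'\) and \(\stmap(\ell') \in \diag'\). So \(g\) acts as \(d^{-1}\), and \((g, d)\) acts trivially.
\end{proof}

\section{Cocycles}

For a non-zero ring \(A\) let \(\Gamma_n(A)\) be the following bipartite graph. Its vertices are the non-zero rows and the non-zero columns of length \(n\) over \(A\), and a row \(v\) is joined to a column \(w\) if \(vw = 0\). A \emph{\(0\)-cocycle} is a \(\Ztwo\)-valued function on the vertices that is constant along the edges. A \emph{\(1\)-cocycle} is a \(\Ztwo\)-valued function \(c\) on the edges such that
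\[c(v_1, w_1) + c(v_1, w_2) + c(v_2, w_1) + c(v_2, w_2) = 0\]
whenever all four pairs are edges. We call such a quadruple a square.

For \(g \in \glin(n, A)\) let \(w_j(g)\) be the \(j\)-th column of \(g\) and \(v_i(g)\) be the \(i\)-th row of \(g^{-1}\). They are joined if \(i \neq j\). Multiplication of \(g\) by \(t_{ij}(a)\) on the right can change only \(v_i(g)\) and \(w_j(g)\).

\begin{lemma}\label{ZeroCocycle}
If \(n \geq 3\), then a \(0\)-cocycle takes the same value on all columns of all matrices from \(\elin(n, A)\).
\end{lemma}
\begin{proof}
Any two columns of \(g\) have a common neighbor \(v_i(g)\), and the matrices \(g\) and \(g\, t_{ij}(a)\) have a common column.
\end{proof}

Now let \(b\) be a row and \(z\) be a column of length \(n - 1\) such that \(bz = 0\). Put
\[X = \prod_{i < n} x_{in}(z_i), \quad Y = \prod_{j < n} x_{nj}(b_j), \quad \kappa = X Y X^{-1} Y^{-1} X^{-1} Y X Y^{-1}.\]
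Let \(g_s \in \elin(n, A)\) be the image of the product of the first \(s\) factors of \(\kappa\). A direct computation gives
\begin{equation}\label{Frames}
g_s = \begin{pmatrix} 1 + \gamma zb & \alpha z \\ \beta b & 1 \end{pmatrix}, \quad
g_s^{-1} = \begin{pmatrix} 1 + \delta zb & -\alpha z \\ -\beta b & 1 \end{pmatrix},
\end{equation}
where \(\delta = \alpha\beta - \gamma\) and the integer coefficients are as follows.
\[\begin{array}{c|rrrrrrrr}
s & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
\alpha & 1 & 1 & 0 & 0 & -1 & -1 & 0 & 0 \\
\beta & 0 & 1 & 1 & 0 & 0 & 1 & 1 & 0 \\
\gamma & 0 & 1 & 1 & 1 & 1 & 0 & 0 & 0 \\
\delta & 0 & 0 & -1 & -1 & -1 & -1 & 0 & 0
\end{array}\]
In particular, \(\kappa \in \klin_2(n, A)\). For a \(1\)-cocycle \(c\) we write \(c_{ij}(g) = c(v_i(g), w_j(g))\) and
\[\varepsilon(h) = \sum_{s = 1}^8 \bigl(c_{n1}(hg_s) + c_{21}(hg_s) + c_{2n}(hg_s)\bigr).\]

\begin{lemma}\label{OneCocycle}
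If \(n \geq 4\) and \(\kappa\) is central in \(\stlin(n, A)\), then \(\varepsilon\) is constant on \(\elin(n, A)\).
\end{lemma}
\begin{proof}
Let \(\widetilde G\) be the set of triples \((g, \rho, \sigma)\), where \(g \in \glin(n, A)\), \(\rho, \sigma \in (\Ztwo)^n\), and \(c_{ij}(g) = \rho_i + \sigma_j\) for all \(i \neq j\). There are exactly two triples over each \(g\), and they differ in every coordinate of \(\rho\) and \(\sigma\). Indeed, \(\tau_{jl} = c_{ij}(g) + c_{il}(g)\) does not depend on \(i \notin \{j, l\}\) by the cocycle condition. Since \(n \geq 4\), we have \(\tau_{jl} + \tau_{lp} = \tau_{jp}\). So the system \(\sigma_j + \sigma_l = \tau_{jl}\) has two solutions, and each of them determines \(\rho\).

Take triples \((g, \rho, \sigma)\) and \((g\, t_{ij}(a), \rho', \sigma')\). If \(k \neq i\), \(l \neq j\), and \(k \neq l\), then the edge \((v_k, w_l)\) is the same for both matrices, so \(\rho_k + \rho'_k = \sigma_l + \sigma'_l\). As \(n \geq 4\), it follows that all the sums \(\rho_k + \rho'_k\) for \(k \neq i\) and \(\sigma_l + \sigma'_l\) for \(l \neq j\) are equal. Let \(x_{ij}(a)\) send the first triple to the unique triple over \(g\, t_{ij}(a)\) for which these sums vanish. The generators in any Steinberg relation have at most two different second indices, so all of them preserve some coordinate \(\sigma_l\). A triple is determined by \(g\) and \(\sigma_l\). Hence we get a right action of \(\stlin(n, A)\) on \(\widetilde G\).

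Let us apply the factors of \(\kappa\) one by one to a triple over \(h\). The factors \(X^{\pm 1}\) preserve \(\rho_n\), the factors \(Y^{\pm 1}\) preserve \(\sigma_n\), and every triple satisfies
\[\rho_n + \sigma_n = c_{n1}(g) + c_{21}(g) + c_{2n}(g).\]
The factors \(Y^{\pm 1}\) lead from \(hg_{s - 1}\) to \(hg_s\) for \(s = 2, 4, 6, 8\), so the total change of \(\rho_n\) is \(\varepsilon(h)\). Thus \(\kappa\) fixes the triples over \(h\) if and only if \(\varepsilon(h) = 0\). The fixed set of a central element is invariant under \(\stlin(n, A)\), and the lemma follows.
\end{proof}

\section{Adjoining relations}

In this section \(K\) is a field, \(\Delta\) is a division \(K\)-algebra, \(A \subseteq \Delta\) is a subalgebra, and tensor products are taken over \(K\). Fix \(m \geq 2\), a row \(p\) of length \(m\) over \(A\), a matrix \(N \in \mat(m, A)\) invertible over \(\Delta\), and \(\lambda \in K\). Let \(b\) be a row and \(z\) be a column of \(m\) new variables each, commuting only with \(K\). The algebra
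\[A' = A \langle b, z \rangle / \bigl((p + bN) z - \lambda\bigr)\]
is said to be obtained from \(A\) by adjoining a relation of length \(m\). We filter it by the total degree in the new variables.

Let \(V_b\) and \(V_z\) be the \(K\)-spans of the entries of \(b\) and \(z\). For a word \(\omega = \omega_1 \ldots \omega_r\) in the two letters \(b, z\) let \(G_\omega\) be the space obtained from
\[A \otimes V_{\omega_1} \otimes A \otimes \ldots \otimes V_{\omega_r} \otimes A\]
as follows: for each occurrence of the subword \(bz\) the corresponding factor \(V_b \otimes A \otimes V_z\) is replaced by its quotient by the line \(K\, bNz\). These occurrences are pairwise disjoint, and \(A \langle b, z \rangle / (bNz) = \bigoplus_\omega G_\omega\).

\begin{lemma}\label{NormalForm}
We have \(\gr A' = \bigoplus_\omega G_\omega\), in particular, \(A \subseteq A'\). Moreover, there is a division \(K\)-algebra containing \(\Delta\) and \(A'\) compatibly with the inclusions of \(A\).
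\end{lemma}
\begin{proof}
Choose a \(K\)-basis of \(A\) containing \(1\). Take its other elements and the new variables as a well-ordered alphabet. Order the monomials by the degree in the new variables, then by length, and then lexicographically. The algebra \(A'\) is presented by the multiplication table of \(A\) and one more relation with a leading monomial \(b_i \nu z_j\), where \(\nu\) is a basis element. This monomial overlaps neither itself nor a product of two basis elements. So by the diamond lemma \cite{Bergman} the irreducible monomials form a basis of \(A'\). The same monomials form a basis of \(A \langle b, z \rangle / (bNz)\), which gives the first claim.

Adjoin the same relation to \(\Delta\) and denote the result by \(\Delta'\). The map \(A' \rar \Delta'\) is injective, because on each \(G_\omega\) it is a tensor product of injective maps. The change of variables \(y = p + bN\) identifies \(\Delta'\) with the free product \(\Delta *_K B\), where \(B = K \langle y, z \rangle / (yz - \lambda)\).

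Let \(\mathcal F\) be the free group on \(y_2, \ldots, y_m, z_1, \ldots, z_m\) with a bi-invariant order such that the generators are greater than \(1\). Map \(B\) to \(K[\mathcal F]\) by
\[y_1 \mapsto \Bigl(\lambda - \sum_{i > 1} y_i z_i\Bigr) z_1^{-1}.\]
The algebra \(B\) is spanned by the monomials not containing \(y_1 z_1\). The largest group element in the image of such a monomial is obtained by substituting \(y_j z_j z_1^{-1}\) for \(y_1\), with a fixed \(j > 1\). The resulting word is reduced and determines the monomial. Hence \(B\) embeds into \(K[\mathcal F]\), and so into a division algebra \(E\) of Malcev -- Neumann series. Finally, \(\Delta *_K B \subseteq \Delta *_K E\). By Cohn's theorems \cite[chapters 4 and 5]{CohnSkew} a free product of two division rings over \(K\) is a free ideal ring, and every free ideal ring embeds into a division ring. We take the division subring generated by \(\Delta *_K E\), in which \(K\) is central.
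\end{proof}

Order the words \(\omega\) by length and then lexicographically. A non-zero column \(w\) of length \(n\) over \(A'\) has a leading form over \(\gr A'\). Let \(\bar w \in G_\omega^n\) be the non-zero component of this form with the largest \(\omega\). Define \(\bar v\) for a row \(v\) in the same way. The order is compatible with concatenation, so \(vw = 0\) implies \(\bar v \bar w = 0\).

If \(\omega\) begins with \(z\), then \(G_\omega^n = (A^n \otimes V_z) \otimes W\), where \(W\) is the product of the remaining factors. We identify \(A^n \otimes V_z\) with the space of \(n \times m\) matrices over \(A\), so that \(C\) corresponds to \(Cz\). Otherwise we write \(G_\omega^n = A^n \otimes W\). In both cases choose a linear functional on \(W\) that takes \(\bar w\) to a non-zero element, and call this element the \emph{head} \(H(w)\). So \(H(w)\) is an \(n \times m\) matrix in the first case and a column in the second one. Symmetrically, a row \(v\) has a non-zero \emph{tail} \(T(v)\). It is an \(m \times n\) matrix over \(A\) if the word of \(\bar v\) ends with \(b\), and a row otherwise. For vectors over \(A\) we take \(H(w) = w\) and \(T(v) = v\).

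Let \(vw = 0\), and apply the two chosen functionals to the equality \(\bar v \bar w = 0\). If the two words do not form a subword \(bz\) at their junction, we get \(T(v) H(w) = 0\). If they do, we get \(T(v) H(w) \in KN\). We call the edge \((v, w)\) \emph{special} if \(T(v) H(w)\) is a non-zero scalar multiple of \(N\). Thus \(T(v) H(w) = 0\) for all other edges.

\begin{prop}\label{Extension}
Let \(n \geq 2\).
\begin{enumerate}
\item If \(n \leq m\), then every \(0\)-cocycle on \(\Gamma_n(A)\) extends to a \(0\)-cocycle on \(\Gamma_n(A')\) with the value \(1\) on all columns whose head is a square matrix invertible over \(\Delta\).
\item If \(n \leq m + 1\), then every \(1\)-cocycle on \(\Gamma_n(A)\) extends to a \(1\)-cocycle on \(\Gamma_n(A')\). Its values on the special edges \((v, w)\) may be given by an arbitrary function of the line \(K H(w)\). The extension of the zero cocycle may be taken to vanish on all other edges.
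\end{enumerate}
\end{prop}
\begin{proof}
If \(H(w)\) is a column, put \(w^\circ = H(w)\). Otherwise choose a representative of the line \(K H(w)\) and let \(w^\circ\) be one of its non-zero columns, the choice depending only on this line. Define \(v^\circ\) similarly. If an edge \((v, w)\) is not special, then \((v^\circ, w^\circ)\) is an edge of \(\Gamma_n(A)\). Below ranks, kernels, and images are taken over \(\Delta\).

Let \(n \leq m\). Since \(N\) has rank \(m\), special edges exist only for \(n = m\), and they join vertices with invertible tail and head. Conversely, such vertices lie only on special edges. Give them the value \(1\), and give any other vertex the value of the cocycle at \(v^\circ\) or \(w^\circ\). This proves the first claim.

Now let \(n \leq m + 1\) and \(c\) be a \(1\)-cocycle. Extend it by \(c(v, w) = c(v^\circ, w^\circ)\) on the non-special edges and by the given function on the special ones. Squares without special edges satisfy the cocycle condition. Consider a square \(v_1, v_2, w_1, w_2\) with a special edge \((v_1, w_1)\), and write \(T_i = T(v_i)\), \(H_j = H(w_j)\). We claim that \(H_2 \in K H_1\) or \(T_2 \in K T_1\). This suffices, because then the four values cancel in pairs.

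We may assume that \(T_1 H_1 = N\). Let \(H' = H_2 - \mu H_1\) if \(T_1 H_2 = \mu N\) with \(\mu \neq 0\), and \(H' = H_2\) if \(T_1 H_2 = 0\). Define \(T'\) from \(T_2\) in the same way. Then \(T_1 H' = 0\) and \(T' H_1 = 0\). Suppose that \(H'\) and \(T'\) are both non-zero. We have
\[\Delta^n = \operatorname{Im}(H_1) \oplus \operatorname{Ker}(T_1), \quad \dim \operatorname{Ker}(T_1) = n - m \leq 1.\]
So the image of \(H'\) is the line \(\operatorname{Ker}(T_1)\). The matrix \(T'\) vanishes on \(\operatorname{Im}(H_1)\), hence it does not vanish on this line. Therefore \(T' H'\) has rank \(1\). On the other hand, expanding \(T' H'\) in terms of the products \(T_i H_j\) shows that it is either zero or a non-zero scalar multiple of \(N\). Its rank is thus \(0\) or \(m \geq 2\), a contradiction.
\end{proof}

\section{Optimal bounds}

We can now prove the results stated in the introduction.

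\begin{theorem}\label{CrossedModule}
Let \(R\) be an algebra over a commutative ring \(K\) and \(e_1, \ldots, e_n\), \(n \geq 4\), be a complete family of orthogonal full idempotents of \(R\). Assume that for each maximal ideal \(\mathfrak m\) of \(K\) there are three distinct indices \(i, j, l\) such that \(1 - e_i - e_j - e_l\) is stable in \(R_{\mathfrak m}\). Then \(\stmap \colon \stlin(R) \rar \glin(R)\) has a unique structure of a crossed module.
\end{theorem}
\begin{proof}
For each \(\mathfrak m\) renumber the idempotents so that \(\{i, j, l\} = \{1, 2, 3\}\) and apply proposition \ref{LocalAction} to \(S = K \setminus \mathfrak m\). Then use (V3).
\end{proof}

For \(R = \mat(n, A)\) with the matrix units the hypothesis means \(\lsr(A) \leq n - 2\). If \(R\) is quasi-finite, that is, a direct limit of finite algebras, then \(R_{\mathfrak m}\) is a direct limit of semi-local rings. So it has stable rank \(1\), and the hypothesis holds by lemma \ref{Stable}.

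\begin{theorem}\label{Counterexample}
For every field \(K\) and every \(d \geq 3\) there is a simple \(K\)-algebra \(A\) without zero divisors such that \(\sr(A) = d\), the group \(\klin_2(n, A)\) is not central in \(\stlin(n, A)\) for \(4 \leq n \leq d + 1\), and \(\elin(n, A)\) is not normal in \(\glin(n, A)\) for \(3 \leq n \leq d\).
\end{theorem}
\begin{proof}
Starting from \(K\), we construct an increasing chain of algebras by adjoining relations. By lemma \ref{NormalForm} it is accompanied by an increasing chain of division algebras containing them. At limit stages we take unions.

Firstly, for \(m = 3, \ldots, d\) in this order we adjoin the relation \(bz = 0\) of length \(m\), so \(N = 1\), \(p = 0\), \(\lambda = 0\). The step with a given \(m\) creates two cocycles.

For \(n = m\) extend the zero \(0\)-cocycle as in proposition \ref{Extension}. The matrix \(1 + zb\) has the inverse \(1 - zb\). The first column of \((1 + zb)\, t_{12}(1)\, (1 - zb)\) has the leading form \(-z\, b_1 z_2 b_1\), which is non-zero since \(b_1 z_2 \notin K\, bz\). Its head is a non-zero scalar matrix. So the cocycle equals \(1\) on this column and \(0\) on the columns of the identity matrix.

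For \(n = m + 1\) consider the \(n \times m\) matrix \(\iota = \bigl(\begin{smallmatrix} 1_m \\ 0 \end{smallmatrix}\bigr)\) and the \(m \times n\) matrix \(\pi = (1_m \enskip 0)\), so \(\pi \iota = N\). Extend the zero \(1\)-cocycle by giving the value \(1\) exactly to the special edges with \(H(w) \in K\iota\). By (\ref{Frames}), the head of \(w_1(g_s)\) lies in \(K\iota\) if \(\gamma \neq 0\), and the head of \(w_n(g_s)\) lies in \(K\iota\) if \(\alpha \neq 0\). Similarly, the tail of \(v_n(g_s)\) lies in \(K\pi\) if \(\beta \neq 0\), and the tail of \(v_2(g_s)\) lies in \(K\pi\) if \(\delta \neq 0\). In the remaining cases these heads are columns and these tails are rows. Hence
\[c_{n1}(g_s) + c_{21}(g_s) + c_{2n}(g_s) \equiv \beta\gamma + \delta\gamma + \delta\alpha \pmod 2.\]
The right hand side is odd exactly for \(s = 2, 4, 6\), so \(\varepsilon(1) = 1\). For \(h = t_{n1}(1)\) the heads of \(w_1(hg_s)\) and \(w_n(hg_s)\) are either columns or scalar multiples of \(h\iota \notin K\iota\). Thus \(\varepsilon(h) = 0\).

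Secondly, we adjoin the following relations of length \(d\):
\begin{itemize}
\item \((p + b(1 - qp)) z = 1\) for each row \(p\) and each column \(q\) of length \(d\) with \(pq \neq 1\);
\item \(\sum_i b_i a z_i = 1\) for each element \(a \neq 0\).
\end{itemize}
The matrices \(1 - qp\) and \(a 1_d\) are invertible over the current division algebra, the first one because \(1 - pq \neq 0\). We do this by transfinite induction for all \(p, q, a\) over the algebra obtained so far, with new variables each time, and repeat the whole procedure countably many times. Let \(A\) be the union.

The algebra \(A\) lies in a division algebra, and it is simple by the relations of the second kind. Let us check that \(\sr(A) \leq d\). Take a column \(q\) of length \(d\) and \(q' \in A\) such that \(pq + p'q' = 1\) for some row \(p\) and some \(p' \in A\). If \(pq = 1\), then \(q\) is already split. Otherwise there are \(b\) and \(z\) over \(A\) such that \(\widetilde p z = 1\) for \(\widetilde p = p + b(1 - qp)\). Since \(1 - \widetilde p q = (1 - bq)(1 - pq)\), we have
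\[\widetilde p\, \bigl(q + z (1 - bq) p' q'\bigr) = 1,\]
as required.

Finally, every relation adjoined after \(bz = 0\) of length \(m\) has length at least \(m\). So by proposition \ref{Extension} and transfinite induction the two cocycles created at that step extend to \(\Gamma_m(A)\) and \(\Gamma_{m + 1}(A)\). By lemma \ref{ZeroCocycle} the above conjugate of \(t_{12}(1)\) does not lie in \(\elin(m, A)\). By lemma \ref{OneCocycle} the element \(\kappa \in \klin_2(m + 1, A)\) is not central. In particular, \(\klin_2(d + 1, A)\) is not central, so \(\sr(A) = d\) by theorem \ref{CrossedModule}.
\end{proof}

\begin{theorem}\label{Threshold}
Let \(n \geq 4\), \(k \geq 1\), and \(d = n + 1 - \lceil 3 / k \rceil\). Let \(A\) be an algebra over a commutative ring with a complete family of \(k\) orthogonal full idempotents. If \(\lsr(A) \leq d\), then \(\stmap \colon \stlin(n, A) \rar \glin(n, A)\) has a unique structure of a crossed module. On the other hand, over any field there is a simple algebra \(A\) with such a family for which \(\lsr(A) = \sr(A) = d + 1\) and \(\klin_2(n, A)\) is not central.
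\end{theorem}
\begin{proof}
The diagonal matrix units of \(R = \mat(n, A)\) split into a family of \(kn\) orthogonal full idempotents. By (V1) this refinement does not change the Steinberg group. If \(\lsr(A) \leq d\), then the sum of \(d - 1\) diagonal matrix units is stable in every \(R_{\mathfrak m}\). Its complement consists of \(k \lceil 3 / k \rceil \geq 3\) idempotents of the refined family. So the first claim follows from lemma \ref{Stable} and theorem \ref{CrossedModule}.

For the second claim take the algebra \(B\) of stable rank \(kn - 1\) from theorem \ref{Counterexample} and put \(A = \mat(k, B)\). By (V1) we have \(\stlin(n, A) \cong \stlin(kn, B)\) compatibly with \(\stmap\), so \(\klin_2(n, A)\) is not central. The \(B\)-module \(B^{kn - 2}\) is stable, and \(kd \geq kn - 2\) because \(k \lceil 3 / k \rceil \leq k + 2\). Hence \(B^{kd}\) is stable by lemma \ref{Stable}. It corresponds to \(A^d\) under the Morita equivalence, so \(\sr(A) \leq d + 1\). Equality holds by the first claim.
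\end{proof}

\end{document}
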